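\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Carleson measure estimates and approximation: a short proof]
{A short proof of Carleson measure estimates and $\eps$-approximability
outside a uniformly rectifiable set}
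\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hofmann, Martell and Mayboroda showed that if $E\subset\ree$ is uniformly
rectifiable of dimension $n$, then every bounded harmonic function in
$\ree\setminus E$ satisfies a Carleson measure estimate and is
$\eps$-approximable. We deduce both conclusions from the Carleson condition for
Tolsa's $\alpha$-numbers, by integrating three pointwise inequalities.
The set $\ree\setminus E$ is never decomposed, and harmonic measure is not used.
The approximant comes from a single semilinear equation. It is smooth, and its
gradient has Carleson norm at most $C/\eps$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of two theorems of Hofmann,
Martell and Mayboroda \cite{HMM1}. An example of Bishop and Jones \cite{BJ} shows
that, without connectivity, the F.\ and M.\ Riesz theorem can fail even for a
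uniformly rectifiable boundary. According to \cite{HMM1}, two estimates for
bounded harmonic functions survive. In a Lipschitz domain, each of them expresses
the quantitative absolute continuity of harmonic measure.

We state the results first, and explain the terminology afterwards. Throughout,
$n\geq1$, the set $E\subset\ree$ is closed, $\Omega:=\ree\setminus E$, and
$\delta(X):=\dist(X,E)$.

\begin{theorem}\label{t1}
If $E$ is uniformly rectifiable of dimension $n$, then every bounded harmonic
function $u$ in $\Omega$ satisfies
\begin{equation}\label{cme}
\sup_{x\in E,\ 0<r<\infty}\ \frac1{r^n}\iint_{B(x,r)\cap\Omega}
|\nabla u(X)|^2\,\delta(X)\,dX\ \leq\ C\,\|u\|_{L^\infty(\Omega)}^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
If $E$ is uniformly rectifiable of dimension $n$, then every harmonic function
$u$ in $\Omega$ with $|u|\leq1$ is $\eps$-approximable for all $\eps\in(0,1)$.
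More precisely, there is $\vp\in C^\infty(\Omega)$ such that
\begin{equation}\label{approx}
\|u-\vp\|_{L^\infty(\Omega)}<\eps,\qquad
\sup_{x\in E,\ 0<r<\infty}\ \frac1{r^n}\iint_{B(x,r)\cap\Omega}
|\nabla\vp(X)|\,dX\ \leq\ \frac C\eps\,.
\end{equation}
\end{theorem}

In both theorems, $C$ depends only on $n$ and the UR character of $E$. The set
$E$ may be bounded or unbounded, and $\Omega$ need not be connected. The proof in
\cite{HMM1} gives $C\eps^{-2}$ in place of $C\eps^{-1}$.

\begin{definition} (\textbf{ADR, UR}).
Let $\sigma:=H^n|_E$. The set $E$ is \emph{Ahlfors--David regular} (ADR) if
$C_0^{-1}r^n\leq\sigma(B(x,r))\leq C_0r^n$ whenever $x\in E$ and
$0<r<\diam E$. It is \emph{uniformly rectifiable} (UR) if, in addition, there
are $\theta,M_0>0$ with this property: for all such $x$ and $r$, some
$M_0$-Lipschitz image of a ball of radius $r$ in $\re^n$ meets $B(x,r)$ in a set
of $\sigma$-measure at least $\theta r^n$. The \emph{UR character} of $E$ is the
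triple $(C_0,\theta,M_0)$.
\end{definition}

\begin{definition} (\textbf{Carleson norm, $\eps$-approximability}).
For a scalar or vector valued function $f$ on $\Omega$, put
$$\|f\|_{\C}:=\sup_{x\in E,\ 0<r<\infty}\ \frac1{r^n}
\iint_{B(x,r)\cap\Omega}|f|\,dX .$$
A function $u$ with $|u|\leq1$ is \emph{$\eps$-approximable} if
$\|u-\vp\|_{L^\infty(\Omega)}<\eps$ for some $\vp\in W^{1,1}_{\rm loc}(\Omega)$
with $\|\nabla\vp\|_{\C}\leq C_\eps<\infty$.
\end{definition}

Let us review the earlier proofs. In \cite{HMM1}, the corona decomposition of
David and Semmes \cite{DS} is made bilateral, and two NTA domains with ADR
boundaries are built for each stopping time regime. The $A_\infty$ theorem of
\cite{DJ} and the square function estimates of \cite{DJK} are applied in these
domains, and the results are assembled by extrapolation of Carleson measures.
The extrapolation was removed in \cite{HMM2}. Bortz, Hoffman, Hofmann, Luna
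Garc\'ia and Nystr\"om \cite{BHHLN} then replaced the NTA domains by Lipschitz
graph domains. Theirs is the simplest earlier proof of Theorem \ref{t1} that we
know of. It still requires the bilateral decomposition, the construction of
subdomains, and the theorem itself for Lipschitz domains. Feneuil, Li and
Mayboroda \cite{FLM} gave a proof based on $\alpha$-numbers, with a corona
decomposition and a change of variables in each regime.

Approximability goes back to Varopoulos \cite{Va}, Garnett \cite{Ga} and
Dahlberg \cite{Da1}. The proof of Theorem \ref{t2} in \cite{HMM1}, like the
related constructions in \cite{HR,BPTT}, uses stopping times determined by the
values of $u$. It packs the stopping cubes by bounding non-tangential maximal
functions by square functions, and then glues local approximants together. The
converses of both theorems are due to Garnett, Mourgoglou and Tolsa \cite{GMT}.

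The proof below has three ingredients.
\begin{enumerate}
\item[$(i)$] A smooth function $\rho\approx\delta$ which has unit gradient and
zero Hessian, up to an error $a$ with $\|a^2/\rho\|_{\C}\lesssim1$
(Section \ref{s2}).
\item[$(ii)$] The vector field
$V=N-\rho\,\big((\dv N)N-(N\cdot\nabla)N\big)$, where $N$ is essentially
$\nabla\rho/|\nabla\rho|$. While $\Delta\rho$ is only $O(a/\rho)$, the divergence
of $V$ is $O(a^2/\rho)$ (Section \ref{s3}). Theorem \ref{t1} follows in a few
lines (Section \ref{s4}).
\item[$(iii)$] A bounded solution of $\dv(\rho^3\nabla v)=\rho\,\Phi(v-u)$, where
$\Phi$ vanishes near $0$ and stays within $\eps/2$ of the identity. The
approximant is $v-\Phi(v-u)$ (Section \ref{s5}).
\end{enumerate}
Besides Stein's regularized distance and textbook interior elliptic theory, we
quote one result: Tolsa's Carleson condition for the $\alpha$-numbers
(Theorem \ref{tolsa}). This is a purely geometric characterization of uniform
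rectifiability. Its proof rests on the corona decomposition of \cite{DS}, which
the earlier proofs of Theorems \ref{t1} and \ref{t2} also take as given. We
assume nothing about the boundary behavior of harmonic functions, even in a
half-space.

The closest precedent for our proof of Theorem \ref{t1} is Feneuil's work
\cite{Fe} on degenerate operators outside UR sets of co-dimension at least two.
He obtains a Carleson estimate by integrating by parts against a divergence free
field which, up to errors controlled by $\alpha$-numbers, is parallel to the
gradient of a smooth distance. His field is an integral over $E$ that diverges in
co-dimension one, and he names the lack of a substitute as the obstacle to
treating that case. The field in $(ii)$ serves as such a substitute. In Lipschitz
domains, where a fixed transversal direction is available, integration by parts
with an adapted distance is well established \cite{Da2,DKPV,KP}. Smooth distances
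built from $\sigma$ and estimated by $\alpha$-numbers come from \cite{DFM,DEM},
and $(i)$ is a variant of that idea with a compactly supported kernel. The
identity \eqref{null} behind $(ii)$ is classical. In $(iii)$ we borrow
penalization from the theory of obstacle problems \cite{KS}, and we use a Bochner
type computation together with the regularization from Kato's inequality
\cite{Ka}. To our knowledge, the use of $V$ and the construction of the
approximant are new.

\subsection{Further notation and conventions}
\begin{itemize}
\item Constants $C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$,
depend only on $n$ and the UR character of $E$. In particular they do not depend
on $u$ or $\eps$.
\item The upper ADR bound holds for all $r>0$, with a larger constant, because a
bounded $E$ is covered by boundedly many balls of radius $\frac12\diam E$
centered on $E$.
\item Harmonic functions are real valued. We use freely the interior estimate
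$\delta|\nabla u|\lesssim\|u\|_\infty$.
\end{itemize}

\section{An almost affine distance function}\label{s2}

Apart from the ADR property, the following proposition is all that we shall need
to know about $E$.

\begin{proposition}\label{p-rho}
Let $E$ be UR. There is $\rho\in C^\infty(\Omega)$, with $\rho\approx\delta$,
such that the function
$$a:=\big||\nabla\rho|-1\big|+\rho\,|\nabla^2\rho|$$
satisfies $a\lesssim1$ and $\|a^2/\rho\|_{\C}\lesssim1$.
\end{proposition}

We first recall Tolsa's theorem. A \emph{flat measure} is a measure
$\mu=cH^n|_P$, where $c\geq0$ and $P$ is an affine hyperplane. For $y\in E$ and
$t>0$, let
$$\alpha(y,t):=t^{-n-1}\,\inf_{\mu\ \rm flat}\ \sup_f\,
\Big|\int f\,d\sigma-\int f\,d\mu\Big|,$$
where $f$ ranges over the $1$-Lipschitz functions that vanish outside $B(y,t)$.

\begin{theorem}[{\cite[Theorem 1.2]{To1}}]\label{tolsa}
If $E$ is UR, then
$$\int_0^r\!\int_{B(x,r)}\alpha(y,t)^2\,d\sigma(y)\,\frac{dt}t\ \lesssim\ r^n,
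\qquad x\in E,\ r>0 .$$
\end{theorem}

The statement in \cite{To1} is a sum over dyadic cubes $Q$. It implies the one
above, since $\alpha(y,t)\lesssim\alpha(Q)$ when $y\in Q$ and
$\ell(Q)/2<t\leq\ell(Q)$. If $E$ is bounded, the scales $t\gtrsim\diam E$ are
harmless, since the choice $\mu=0$ gives $\alpha(y,t)\leq\sigma(E)\,t^{-n}$.
See also \cite{To2}, where a stronger theorem is proved in detail.

\begin{proof}[Proof of Proposition \ref{p-rho}]
The idea is to let $\rho(X)$ be the distance from $X$ to the center of mass of
the nearby part of $E$.

\smallskip
\noindent\textbf{Step 1: construction.}
By \cite[Chapter VI, Theorem 2]{St}, there is $D\in C^\infty(\Omega)$ with
$2\delta\leq D\lesssim\delta$ and $|\nabla D|+\delta|\nabla^2D|\lesssim1$. Fix a
smooth radial function $k$ with $1_{B(0,1)}\leq k\leq1_{B(0,2)}$. For a Radon
measure $\mu$, define the smooth map
$M_\mu=(m_\mu,b_\mu):\Omega\to\re\times\ree$ by
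$$M_\mu(X):=\int K(X,z)\,d\mu(z),\qquad
K(X,z):=\frac1{D(X)^n}\,k\Big(\frac{X-z}{D(X)}\Big)
\Big(1,\ \frac{X-z}{D(X)}\Big).$$
For $j=0,1,2$, the function $\nabla_X^jK(X,z)$ vanishes when $|X-z|>2D(X)$, and
\begin{equation}\label{kernel}
|\nabla_X^jK(X,z)|+\delta(X)\,|\nabla_z\nabla_X^jK(X,z)|
\ \lesssim\ \delta(X)^{-n-j}.
\end{equation}
Hence, by the upper ADR bound,
\begin{equation}\label{Mbound}
\delta^j\,|\nabla^jM_\sigma|\lesssim1,\qquad j=0,1,2 .
\end{equation}
Suppose that $\mu=cH^n|_P$ is flat, and let $X'$ be the orthogonal projection of
$X$ onto $P$. The symmetry $z\mapsto2X'-z$ of $P$ preserves $\mu$ and $|X-z|$.
Therefore $D(X)\,b_\mu(X)=m_\mu(X)(X-X')$, and so
\begin{equation}\label{flat}
D\,|b_\mu|=m_\mu\,\dist(\cdot,P)\qquad\text{in }\Omega .
\end{equation}

Let $\lambda>1$ be a constant, to be fixed in Step 2 in terms of $n$ and $C_0$,
and let
$$U:=\big\{(m,b)\in\re\times\ree:\ \lambda^{-1}<m<\lambda,\
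\lambda^{-1}<|b|<\lambda\big\}.$$
Choose a smooth positive function $h$ on $\re\times\ree$ which equals $|b|/m$ on
$U$, and equals $1$ outside a compact set. Define
$$\rho_\mu:=D\cdot h(M_\mu),\qquad \rho:=\rho_\sigma .$$
Then $\rho\approx\delta$, and \eqref{Mbound} gives $a\lesssim1$.

\smallskip
\noindent\textbf{Step 2: comparison with a flat measure.}
Fix $X\in\Omega$ with $\delta(X)<\diam E$. We claim that
\begin{equation}\label{a-alpha}
a(X)\lesssim\alpha(y,t)\qquad\text{if }\ y\in E\cap B(X,D(X)),\quad
4D(X)\leq t\leq8D(X).
\end{equation}
Note that $B(X,3D(X))\subset B(y,t)$ and $t\approx\delta(X)$. Given
$\gamma>\alpha(y,t)$, pick a flat measure $\mu=cH^n|_P$ such that
\begin{equation}\label{test}
\Big|\int f\,d\sigma-\int f\,d\mu\Big|\leq\gamma\,t^{n+1}\Lip(f)
\end{equation}
for all Lipschitz $f$ vanishing outside $B(y,t)$. We must show that
$a(X)\lesssim\gamma$. Since $a\lesssim1$, we may assume that $\gamma$ is small,
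depending on $n$ and $C_0$. By \eqref{kernel} and \eqref{test},
\begin{equation}\label{Mdiff}
\delta(X)^j\,\big|\nabla^j(M_\sigma-M_\mu)(X)\big|\lesssim\gamma,
\qquad j=0,1,2 .
\end{equation}

The ball $B(X,D(X))$ contains a ball of radius $\delta(X)$ centered on $E$, so
\begin{equation}\label{mass}
\sigma\big(B(X,D(X))\big)\approx\delta(X)^n .
\end{equation}
Thus $m_\sigma(X)\approx1$, and then $m_\mu(X)\approx1$ by \eqref{Mdiff}. This
forces $c\gtrsim1$ and $\dist(X,P)\leq2D(X)$. We also have
$\dist(X,P)\geq\delta(X)/2$. Otherwise the function
$f(z)=(\delta(X)-|X-z|)_+$, which vanishes on $E$, would satisfy
$\int f\,d\mu\gtrsim\delta(X)^{n+1}$, contradicting \eqref{test} for small
$\gamma$. By \eqref{flat}, it follows that $|b_\mu(X)|\approx1$.

These bounds for $m_\mu(X)$ and $|b_\mu(X)|$ depend only on $n$ and $C_0$, and
not on $\lambda$ or $h$. We fix $\lambda$ so large that they imply
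$M_\mu(X)\in U$. By \eqref{flat} again, $\rho_\mu=\dist(\cdot,P)$ in a
neighborhood of $X$. Since $X\notin P$, we get $|\nabla\rho_\mu(X)|=1$ and
$\nabla^2\rho_\mu(X)=0$. All derivatives of $h$ are bounded, so the chain rule,
\eqref{Mbound} and \eqref{Mdiff} yield
$$a(X)\ \lesssim\ |\nabla(\rho_\sigma-\rho_\mu)(X)|
+\delta(X)\,|\nabla^2(\rho_\sigma-\rho_\mu)(X)|\ \lesssim\ \gamma .$$
This proves \eqref{a-alpha}.

\smallskip
\noindent\textbf{Step 3: the Carleson bound.}
Fix $x\in E$ and $r>0$. If $\delta(X)<\diam E$, we average the square of
\eqref{a-alpha}, using \eqref{mass}, to obtain
$$\frac{a(X)^2}{\rho(X)}\ \lesssim\ \int_{4D(X)}^{8D(X)}\!\int_{B(X,D(X))}
\alpha(y,t)^2\,d\sigma(y)\,\frac{dt}{t^{n+2}}\,.$$
Integrate over all such $X$ in $B(x,r)$. Only pairs $(y,t)$ with $t\leq Cr$ and
$y\in B(x,Cr)$ occur, and each occurs only for $X\in B(y,t)$. By Fubini's theorem
and Theorem \ref{tolsa}, the integral is $O(r^n)$. If instead
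$\delta(X)\geq\diam E$, then $|X-x|\leq2\delta(X)$. Such points therefore
contribute at most $C\iint_{B(x,r)}|X-x|^{-1}dX\lesssim r^n$.
\end{proof}

\section{An almost divergence free vector field}\label{s3}

From now on $E$ is UR, and $\rho$ and $a$ are as in Proposition \ref{p-rho}. Note
that $|\nabla\rho|\leq1+a\lesssim1$. The bound $|\Delta\rho|\lesssim a/\rho$ is
too weak for our purposes, because it is linear in $a$. The next lemma corrects
$\nabla\rho$ so that its divergence becomes quadratic in $a$.

\begin{lemma}\label{l-V}
There is a smooth vector field $V$ on $\Omega$ such that
$$|V|\lesssim1,\qquad|V-\nabla\rho|\lesssim a,\qquad|\dv V|\lesssim a^2/\rho .$$
\end{lemma}

\begin{proof}
Fix a smooth map $\nu:\ree\to\ree$ with $\nu(\xi)=\xi/|\xi|$ for $|\xi|\geq1/2$,
and put $N:=\nu(\nabla\rho)$. On the open set $\{a<1/2\}$ we have $|N|=1$ and
$|N-\nabla\rho|=\big||\nabla\rho|-1\big|$. Consequently, everywhere in $\Omega$,
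$$|N|\lesssim1,\qquad|N-\nabla\rho|\lesssim a,\qquad|\nabla N|\lesssim a/\rho .$$
Define
$$T:=(\dv N)\,N-(N\cdot\nabla)N,\qquad V:=N-\rho\,T .$$
Since $|T|\lesssim a/\rho$, the first two estimates hold. For the third, write
$$\dv V=(\dv N-N\cdot T)+(N-\nabla\rho)\cdot T-\rho\,\dv T .$$
The first term equals $(1-|N|^2)\dv N+\frac12N\cdot\nabla|N|^2$. It vanishes on
$\{a<1/2\}$, and on $\{a\geq1/2\}$ it is $O(a/\rho)=O(a^2/\rho)$. The second term
is $O(a^2/\rho)$ by the bounds above. So is the third, because the second
derivatives of $N$ cancel in $\dv T$:
\begin{equation}\label{null}
\dv T=\sum_{i,j}\partial_i\big(N_i\,\partial_jN_j-N_j\,\partial_jN_i\big)
=(\dv N)^2-\sum_{i,j}\partial_iN_j\,\partial_jN_i .
\end{equation}
\end{proof}

All our integrations by parts are contained in the following observation.

\begin{lemma}\label{l-div}
Let $F$ be a bounded $C^1$ vector field on $\Omega$, and let $f,g\geq0$ be
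continuous functions with $f\leq\dv F+g$ in $\Omega$. Then
$\|f\|_{\C}\lesssim\|F\|_\infty+\|g\|_{\C}$.
\end{lemma}

\begin{proof}
Fix $x\in E$, $r>0$ and $0<s<\min(r,\diam E)$. By ADR, a maximal $s$-separated
subset of $E\cap B(x,4r)$ has $O((r/s)^n)$ points. The balls of radius $3s$ about
these points cover $\{X\in B(x,2r):\delta(X)\leq2s\}$, so this set has volume
$O(sr^n)$. Put
$$\zeta(X):=\psi\big(\delta(X)/s\big)\,\Big(1-\psi\big(|X-x|/r\big)\Big),
\qquad\psi(t):=\min\big((t-1)_+,1\big).$$
Then $\zeta$ is Lipschitz, with compact support in $\Omega$, and the volume bound
gives $\iint|\nabla\zeta|\lesssim r^n$. Hence
$$\iint f\zeta\ \leq\ -\iint F\cdot\nabla\zeta+\iint g\,\zeta
\ \lesssim\ \big(\|F\|_\infty+\|g\|_{\C}\big)\,r^n .$$
As $s\to0$, the function $\zeta$ increases to $1$ on $B(x,r)\cap\Omega$, and the
lemma follows by monotone convergence.
\end{proof}

\section{The Carleson measure estimate: proof of Theorem \ref{t1}}\label{s4}

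We may assume that $|u|\leq1$. The field
$F:=\rho\,u\nabla u-\frac12u^2V$ satisfies $|F|\lesssim1$. Since $\Delta u=0$,
Lemma \ref{l-V} and Young's inequality give
\begin{align*}
\dv F&=\rho|\nabla u|^2+u\,(\nabla\rho-V)\cdot\nabla u-\tfrac12u^2\dv V\\
&\geq\rho|\nabla u|^2-Ca|\nabla u|-Ca^2/\rho
\ \geq\ \tfrac12\rho|\nabla u|^2-Ca^2/\rho .
\end{align*}
By Lemma \ref{l-div} and Proposition \ref{p-rho},
$\big\|\rho|\nabla u|^2\big\|_{\C}\lesssim1$. As $\rho\approx\delta$, this is
\eqref{cme}. \qed

\section{\texorpdfstring{$\eps$}{epsilon}-approximability: proof of
Theorem \ref{t2}}\label{s5}

Let $u$ be harmonic in $\Omega$ with $|u|\leq1$, and let $0<\eps<1$. Fix a smooth
even function $\eta:\re\to[0,1]$, with $\eta(t)=0$ for $|t|\leq1/4$ and
$\eta(t)=1$ for $|t|\geq1/2$. Set
$$\Phi(s):=\int_0^s\eta(t/\eps)\,dt .$$
Then $\Phi$ is odd, $0\leq\Phi'\leq1$, and
\begin{equation}\label{Phi}
|s-\Phi(s)|\leq\eps/2,\qquad
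\eps^2\,\Phi'(s)^2\ \lesssim\ \eps\,|\Phi(s)|\ \leq\ 4s\,\Phi(s).
\end{equation}
The middle inequality follows by integrating
$|2\Phi'\Phi''|\lesssim\Phi'/\eps$ from $0$ to $|s|$. The last one holds because
$\Phi(s)=0$ for $|s|\leq\eps/4$. We shall work with the operator
$$L:=\rho^{-1}\dv(\rho^3\nabla\,\cdot\,)=\rho^2\Delta+3\rho\,\nabla\rho\cdot\nabla .$$

\begin{lemma}\label{l-exist}
There is $v\in C^\infty(\Omega)$ such that
\begin{equation}\label{pde}
Lv=\Phi(v-u),\qquad|v|\leq1,\qquad\rho|\nabla v|+\rho^2|\nabla^2v|\lesssim1 .
\end{equation}
\end{lemma}

No boundary condition is imposed, and any such $v$ will do. The proof is routine,
and we postpone it to the end of the section. Put
$$w:=v-u,\qquad\vp:=v-\Phi(w).$$
Then $\vp$ is smooth, and $|\vp-u|=|w-\Phi(w)|\leq\eps/2$. Moreover
$\nabla\vp=(1-\Phi'(w))\nabla v+\Phi'(w)\nabla u$, so that
$$|\nabla\vp|\leq|\nabla v|+g,\qquad\text{where}\quad
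g:=a\,|\nabla v|+\Phi'(w)\,|\nabla u|+\frac{|\Phi(w)|}\rho\,.$$
Thus \eqref{approx} is a consequence of the next two lemmas.

\begin{lemma}\label{l-energy}
We have $\|g\|_{\C}\lesssim1/\eps$.
\end{lemma}

\begin{proof}
Since $\Delta u=0$, the equation for $v$ reads
$\rho\Delta w=\Phi(w)/\rho-3\nabla\rho\cdot(\nabla w+\nabla u)$. Equivalently,
$$\dv\big(\rho\,(\nabla w+3\nabla u)\big)
=\frac{\Phi(w)}\rho-2\nabla\rho\cdot\nabla w .$$
The field $F:=\rho\,w\,(\nabla w+3\nabla u)+w^2V$ satisfies $|F|\lesssim1$, by
\eqref{pde}. Using $|w|\leq2$, Lemma \ref{l-V} and Young's inequality, we find
that
\begin{align*}
\dv F&=\rho|\nabla w|^2+\frac{w\,\Phi(w)}\rho+3\rho\,\nabla w\cdot\nabla u
+2w\,(V-\nabla\rho)\cdot\nabla w+w^2\dv V\\
&\geq\tfrac12\rho|\nabla w|^2+\frac{w\,\Phi(w)}\rho
-C\Big(\rho|\nabla u|^2+\frac{a^2}\rho\Big).
\end{align*}
As $w\,\Phi(w)\geq0$, Lemma \ref{l-div}, Theorem \ref{t1} and
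Proposition \ref{p-rho} show that the function
$$e:=\rho|\nabla w|^2+\frac{w\,\Phi(w)}\rho+\rho|\nabla u|^2+\frac{a^2}\rho$$
satisfies $\|e\|_{\C}\lesssim1$. Finally, by Young's inequality and \eqref{Phi},
$$\eps g\ \leq\ \frac{a^2}\rho+\rho|\nabla v|^2
+\frac{\eps^2\Phi'(w)^2}\rho+\rho|\nabla u|^2+\frac{\eps|\Phi(w)|}\rho
\ \lesssim\ e .$$
\end{proof}

\begin{lemma}\label{l-grad}
We have $\|\nabla v\|_{\C}\lesssim1+\|g\|_{\C}$.
\end{lemma}

\begin{proof}
Let $p:=\nabla v$. Differentiating the equation
$\Delta v+3\rho^{-1}\nabla\rho\cdot\nabla v=\rho^{-2}\Phi(w)$, and multiplying by
$\rho^2$, we obtain
$$Lp=3(\nabla\rho\cdot p)\nabla\rho+\Phi'(w)\,p
-\Big[3\rho\,(\nabla^2\rho)\,p+\Phi'(w)\nabla u
+\frac{2\Phi(w)}\rho\nabla\rho\Big],$$
where $L$ acts on each component. The first two terms on the right have
non-negative inner product with $p$, and the bracket is $O(g)$. Hence
$p\cdot Lp\geq-Cg\,|p|$.

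For $\tau>0$, let $q:=(|p|^2+\tau^2)^{1/2}-\tau$. Then $0\leq q\leq|p|$ and
$|\nabla q|\leq|\nabla^2v|$. Since $q$ is a smooth convex function of $p$, the
chain rule gives
$$Lq\ \geq\ \frac{p\cdot Lp}{(|p|^2+\tau^2)^{1/2}}\ \geq\ -Cg .$$
By \eqref{pde}, the field $F:=\rho^2\nabla q+\rho\,q\nabla\rho$ satisfies
$|F|\lesssim1$, uniformly in $\tau$. Also
$|\nabla\rho|^2+\rho\Delta\rho\geq1-Ca$ and $aq\leq g$. Therefore
\begin{equation}\label{key}
\dv F=Lq+\big(|\nabla\rho|^2+\rho\Delta\rho\big)\,q\ \geq\ q-Cg .
\end{equation}
Lemma \ref{l-div} gives $\|q\|_{\C}\lesssim1+\|g\|_{\C}$. We conclude by letting
$\tau\to0$ and using Fatou's lemma.
\end{proof}

It remains to construct $v$.

\begin{proof}[Proof of Lemma \ref{l-exist}]
Let $\Psi(s):=\int_0^s\Phi$. This function is even and convex, and
$0\leq\Psi(s)\leq s^2/2$. On the bounded open set
$\Omega_j:=\{X:\delta(X)>1/j,\ |X|<j\}$, the weight $\rho$ is bounded above and
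below by positive constants depending on $j$. Hence the functional
$$v\ \longmapsto\ \iint_{\Omega_j}
\Big(\tfrac12\rho^3|\nabla v|^2+\rho\,\Psi(v-u)\Big)\,dX$$
is continuous, convex and coercive on $W^{1,2}_0(\Omega_j)$, and it has a
minimizer $v_j$. Since $|u|\leq1$, truncation at the levels $\pm1$ does not
increase the functional, so we may take $|v_j|\leq1$. The Euler--Lagrange
equation is $Lv_j=\Phi(v_j-u)$, and $v_j$ is smooth in $\Omega_j$ by interior
regularity.

Fix $X\in\Omega$, and take $j$ so large that
$B(X,\delta(X)/2)\subset\Omega_j$. After this ball is rescaled to the unit ball,
the equation takes the form
$$\Delta v_j+\beta\cdot\nabla v_j=\kappa\,\Phi(v_j-u),$$
where $\beta$, $\kappa$ and $u$ have $C^1$ norms $O(1)$. Here we have used
$\rho\approx\delta$ and $a\lesssim1$. The right side is $O(1)$, so the interior
$W^{2,n+2}$ estimate \cite[Theorem 9.11]{GT} and Sobolev embedding give
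$|\nabla v_j|\lesssim1$ on $B(0,1/2)$. As $0\leq\Phi'\leq1$, the right side then
has Lipschitz norm $O(1)$ on that ball. The interior Schauder estimate
\cite[Theorem 6.2]{GT} now bounds $v_j$ in $C^{2,1/2}(B(0,1/4))$, uniformly in
$X$, $j$ and $\eps$. A subsequence of $(v_j)$ therefore converges in
$C^2_{\rm loc}(\Omega)$ to a function $v$ satisfying \eqref{pde}, and $v$ is
smooth by interior regularity.
\end{proof}

The proof of Theorem \ref{t2} is now complete.

\begin{remark}
The choice of the weight $\rho^3$ is explained by \eqref{key}. For the operator
$L_k=\rho^2\Delta+k\rho\nabla\rho\cdot\nabla$ associated with the weight
$\rho^k$, the corresponding identity is
$$\dv\big(\rho^2\nabla q+(k-2)\rho\,q\nabla\rho\big)
=L_kq+(k-2)\big(|\nabla\rho|^2+\rho\Delta\rho\big)\,q .$$
The term that controls the first power of $|\nabla v|$ thus has the right sign
exactly when $k>2$.
\end{remark}

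\end{document}
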